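# On Identification in Causal Time Series Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study whether a causal effect in a multivariate time series with latent confounding is identifiable. The causal graph repeats in time and extends indefinitely into the past, so one must know how much of the past to inspect. For $w$ series and maximal lag $L$, Jahn, Karnik and Schulman (2025) showed that $(wL)^{O(wL)}$ time steps suffice, and left open whether polynomially many do. We settle this question and give three results. First, $10^{wL}$ steps always suffice. The proof projects the past onto a thin boundary, loosely resembling the forbidden projection of Witte et al. (2020). Second, $2^{\Omega(wL)}$ steps can be necessary, and deciding identifiability is PSPACE-complete. Both statements hold for a single treatment and outcome, even if every series is autocorrelated. Third, identification by covariate adjustment behaves differently. Its worst case is governed by Landau's function, and for autocorrelated series $2wL$ steps are enough.

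## 1. Introduction

Given a causal graph with latent confounders, a basic question is whether the effect of a treatment $\mathbf X$ on an outcome $\mathbf Y$ can be computed from the observational distribution. For finite graphs, the ID algorithm answers it in polynomial time (Tian and Pearl, 2002; Huang and Valtorta, 2006; Shpitser and Pearl, 2006). In a time series, however, the same edges recur at every time step and the history has no natural beginning. An effect may look identifiable on a recent window and fail to be so once earlier variables are included.

Several approaches to unbounded histories exist. Blondel et al. (2017) developed identification algorithms for dynamic causal networks. Gerhardus et al. (2023) used number theory to compute the latent projection of an infinite time series graph on a finite window, which treats the past as unobserved. The work closest to ours is by Jahn, Karnik and Schulman (2025) (JKS25), where the past is observed. They proved that a window depending only on the number of series $w$ and the maximal lag $L$ decides identifiability. Their bound is of order $(wL)^{O(wL)}$, while their examples need a window that grows only linearly in $w$. They left this gap open. A polynomial bound would have given an efficient algorithm.

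We close the gap up to the constant in the exponent. A related construction appears in Witte et al. (2020). They remove the forbidden nodes from a graph by a projection that keeps exactly what matters for adjustment, and read the answer off the edges that remain. After fixing the setting (Section 2), we remove the past by a different projection and obtain the upper bound $10^{wL}$ (Section 3). We then show that the obstructions to identifiability can carry out arbitrary computations. This gives a matching exponential lower bound and PSPACE-completeness (Section 4). Finally, we combine our projection with the forbidden projection to treat identification by adjustment (Section 5).

## 2. Identification for Known Time Series Structure

This section introduces the problem and the one identification result on which we build. Standard terminology is collected in Appendix A.

**Time series graphs.** A *template* of *width* $w$ and *latency* $L\ge1$ is a finite list of edges $V_{i,t-h}\to V_{j,t}$ and $V_{i,t-h}\leftrightarrow V_{j,t}$, where $i,j\in\{1,\dots,w\}$ and the lag $h$ lies in $\{0,\dots,L\}$. The directed edges of lag zero must form no cycle. Repeating the list for every $t\in\mathbb Z$ gives a *time series graph* $\mathcal G$. All nodes are observed, and bi-directed edges represent latent confounders. We call $\mathcal G$ *autocorrelated* if it contains $V_{i,t-1}\to V_{i,t}$ for every $i$. Throughout, $n=wL$.

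**Identifiability and look-back.** Let $\mathbf X$ and $\mathbf Y$ be disjoint, finite, non-empty node sets. Shift time so that their earliest node is at time $0$, and let $T$ be the time of their latest node. For $d\ge0$, let $\mathcal G_d$ be the induced subgraph on the times $-d,\dots,T$. It describes the process started at time $-d$.

The effect of $\mathbf X$ on $\mathbf Y$ is *identifiable in $\mathcal G$* if it is identifiable in every $\mathcal G_d$. Otherwise, its *look-back* is the least $d$ for which it is not identifiable in $\mathcal G_d$. As in JKS25, only the graph is assumed to repeat. The mechanisms may change over time.

**Definition 1 (Hedge).** A *hedge* for $(\mathbf X,\mathbf Y)$ is a triple $(\mathbf A,\mathbf F',\mathbf F)$ of finite node sets with $\emptyset\ne\mathbf F'\subseteq\mathbf A\cap\mathbf F$ such that

- (H1) $\mathbf F\cap\mathbf X\neq\emptyset$ and $\mathbf A\cap\mathbf X=\emptyset$;
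- (H2) every node of $\mathbf A\setminus\mathbf Y$ has a child in $\mathbf A$;
- (H3) every node of $\mathbf F\setminus\mathbf F'$ has a child in $\mathbf F$;
- (H4) each of $\mathbf F$ and $\mathbf F'$ is connected by bi-directed edges.

Its *depth* is the least $d\ge0$ such that $\mathbf F$ has no node before time $-d$.

**Proposition 2 (Shpitser and Pearl, 2006; see also Shpitser, 2023).** *In a finite acyclic directed mixed graph, the effect of $\mathbf X$ on $\mathbf Y$ is identifiable if and only if there is no hedge for $(\mathbf X,\mathbf Y)$.*

Hedges are usually defined as pairs of forests with a common root set. To obtain that form, take $\mathbf F'$ as the root set and keep one edge to a child in $\mathbf F$ for each node of $\mathbf F\setminus\mathbf F'$. Conversely, the node sets of two such forests satisfy Definition 1, with $\mathbf A$ the set of nodes that reach $\mathbf Y$ by a directed path avoiding $\mathbf X$.

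All nodes of a hedge are ancestors of $\mathbf Y$. Moreover, nodes of $\mathbf A$ that are earlier than all of $\mathbf F$ can be dropped. Hence the look-back equals the smallest depth of a hedge in $\mathcal G$.

## 3. The Look-Back via Boundary Projection

In this section we bound the depth of a shallowest hedge. For $c\ge0$, let $\mathbf P_c$ be the nodes at times up to $-c+L-1$, and let $\mathbf Q_c$ be the nodes at times from $-c$ onwards. Their intersection $\mathbf S_c$ is a *slab* of $n$ nodes. Every edge lies within $\mathbf P_c$ or within $\mathbf Q_c$. We identify different slabs with each other by shifting time.

The forbidden projection replaces paths through discarded nodes by edges between retained nodes. Here we would like to discard the past. An ordinary latent projection is not suitable, because the past is observed and (H4) concerns paths that consist of colliders. We therefore retain those paths instead.

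**Definition 3 (Boundary projection).** Let $\mathbf N$ be a node set. Its *boundary projection over the past*, $\pi_c^-(\mathbf N)$, is the partition of $\mathbf N\cap\mathbf S_c$ in which two nodes share a block if a bi-directed path within $\mathbf N\cap\mathbf P_c$ joins them. The projection over the future, $\pi^+_c(\mathbf N)$, is defined in the same way from $\mathbf N\cap\mathbf Q_c$.

Two partitions of the same set *match* if their finest common coarsening has at most one block. The *label* of a hedge at $c$ is the triple $(\mathbf A\cap\mathbf S_c,\mathbf F'\cap\mathbf S_c,\mathbf F\cap\mathbf S_c)$. The next proposition says that the label and the projections hold everything that the future needs to know about the past. Proofs for this section are in Appendix B.

**Proposition 4.** *Let a hedge of depth $d$ have the same label at $c$ and $c'$, where $0\le c<c'<d$. Suppose that $\pi^-_{c'}(\mathbf F)$ matches $\pi^+_c(\mathbf F)$ and that $\pi^-_{c'}(\mathbf F')$ matches $\pi^+_c(\mathbf F')$. Then there is a hedge of depth $d-(c'-c)$.*

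Shortening a hedge by cutting out time steps is due to JKS25. If one waits for the partitions to repeat, the resulting bound has the form $n^{O(n)}$, because there are $n^{\Theta(n)}$ partitions. Proposition 4 only needs them to match, and the matching relation has low rank over the field with two elements. This fact comes from algorithms for graphs of bounded treewidth (Bodlaender et al., 2015).

**Proposition 5.** *In a time series graph of width $w$ and latency $L$, every non-identifiable effect has look-back at most $10^{wL}$.*

In other words, one run of the ID algorithm on $\mathcal G_d$ with $d=10^{wL}$ decides identifiability in $\mathcal G$. The bound depends neither on the sizes of $\mathbf X$ and $\mathbf Y$ nor on $T$.

## 4. Lower Bounds and Computational Complexity

We now show that an exponential window cannot be avoided. Condition (H3) lets a node belong to $\mathbf F$ only if one of its children does, which is a disjunction. A node with one child and one sibling needs both of them, by (H3) and (H4), which is a conjunction. A template can therefore hold a circuit that runs backwards in time. Proofs for this section are in Appendix C.

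### 4.1 Delay Circuits

**Definition 6 (Delay circuit).** A *delay circuit* consists of a start signal $x$ and finitely many gates, one of which is the output $o$. Each takes a value in $\{0,1\}$ at every step $s\in\mathbb Z$. We have $x(s)=1$ only for $s=0$, and all gates are $0$ for $s<0$. For $s\ge0$, each gate is given by one of the rules
$$g(s)=u_1(s-h_1)\vee\dots\vee u_k(s-h_k)\quad(k\ge0),\qquad\qquad g(s)=u(s-h)\wedge v(s-h').$$
The inputs are gates or $x$, and the delays lie in $\{0,\dots,L\}$. Inputs of delay zero form no cycle. The second input $v$ of an AND gate must be an OR gate. The *acceptance time* is the least $s$ with $o(s)=1$, if there is one.

The restriction on $v$ is harmless, since any signal can be copied by an OR gate with one input.

To turn a circuit into a template, begin with four series $X,Y,R,S$ and the following edges, which we call the *frame*:
$$X_t\to Y_t,\qquad R_t\to X_t,\qquad S_t\to X_t,\qquad R_t\leftrightarrow Y_t,\qquad S_t\leftrightarrow X_t,$$
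$$R_{t-1}\to R_t,\qquad R_{t-1}\leftrightarrow R_t,\qquad S_{t-1}\to S_t,\qquad S_{t-1}\leftrightarrow S_t .$$
The series $R$ and $S$ form two bi-directed rails into the past, one attached to $Y_0$ and one to $X_0$. Add one series for each gate and one further series $K$. The series $X$ represents the start signal. The remaining edges are as follows.

1. For an OR gate $g$, add $g_t\leftrightarrow R_t$, and add $g_t\to u_{t+h}$ for each input $u$ with delay $h$.
2. For an AND gate $g(s)=u(s-h)\wedge v(s-h')$, add $g_t\to u_{t+h}$ and $g_t\leftrightarrow v_{t+h'}$.
3. Add $K_t\leftrightarrow R_t$, $K_t\leftrightarrow S_t$ and $K_t\to o_t$.

Thus $K$ is a rung between the rails, which a hedge can use only when the output is $1$.

**Proposition 7.** *Consider a delay circuit with $k$ gates and the above graph of width $k+5$. The effect of $X_0$ on $Y_0$ is non-identifiable if and only if the circuit accepts, and the look-back then equals the acceptance time. The same holds for an autocorrelated graph of width $2(k+5)$ and the same latency.*

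### 4.2 Consequences

Applying Proposition 7 to a binary counter gives the lower bound.

**Proposition 8.** *For all $w\ge20$ and $L\ge1$, there is a time series graph of width $w$ and latency $L$ in which the effect of one node on another has look-back*
$$L\cdot2^{L\lfloor(w-11)/9\rfloor}.$$
*The same look-back occurs in an autocorrelated graph of width $2w$.*

By Propositions 5 and 8, the worst-case look-back is $2^{\Theta(wL)}$ for $w\ge20$. For illustration, take $20$ daily series with lags of up to $30$ days. There is a template for which an effect is identifiable in every history shorter than $30\cdot2^{30}$ days, and in no longer one.

A long look-back does not by itself exclude a fast algorithm that avoids unrolling the graph. The next result does so, unless $\mathrm P=\mathrm{PSPACE}$. The input is a template together with lists of the nodes in $\mathbf X$ and $\mathbf Y$.

**Proposition 9.**

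*(a) With lags written in unary, deciding identifiability in a time series graph is PSPACE-complete. This holds for $L=1$, and it also holds for some fixed width $w$.*

*(b) With lags written in binary, the problem is EXPSPACE-complete.*

*All hardness statements hold for autocorrelated graphs with a single treatment and a single outcome.*

Similar increases in complexity are known for periodic versions of combinatorial optimisation problems (Orlin, 1981).

## 5. Adjustment and the Forbidden Projection

We now ask whether an effect is identified by covariate adjustment. Let $X$ be a node at time $0$ and let $Y\ne X$ be a descendant of $X$. The *adjustment look-back* is the least $d$ for which $\mathcal G_d$ has no valid adjustment set relative to $(X,Y)$. Proofs for this section are in Appendix D.

The forbidden projection reduces this question to the existence of a single path. The resulting criterion is essentially known (Tian and Pearl, 2002; Perković et al., 2018), and we state it in the form we need.

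**Proposition 10.** *The following are equivalent.*

*(i) $\mathcal G_d$ has no valid adjustment set relative to $(X,Y)$.*

*(ii) In the forbidden projection $\mathcal G_d^{XY}$, a bi-directed path through ancestors of $Y$ joins $X$ and $Y$.*

*(iii) In $\mathcal G_d$, a bi-directed path through ancestors of $Y$ joins $X$ to a causal node.*

Unlike the sets in a hedge, the set of ancestors of $Y$ is fixed in advance. It becomes periodic in the past, so that its boundary projection soon stabilises. The period is controlled by Landau's function $g(m)$, the largest least common multiple of positive integers with sum at most $m$. This function also governs automata over a one-letter alphabet (Chrobak, 1986). It satisfies $\log g(m)\sim\sqrt{m\log m}$ (Landau, 1903).

**Proposition 11.**

*(a) If the adjustment look-back exists, it is at most $n^2+n\,g(n)$.*

*(b) For $L=1$ and every $w\ge5$, there is a graph with adjustment look-back $g(w-4)-1$.*

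*(c) In an autocorrelated graph, the adjustment look-back is at most $2n$ if it exists. Hence one can decide in time polynomial in $w$, $L$ and $T$ whether every $\mathcal G_d$ has a valid adjustment set.*

Table 1 summarises the bounds. Autocorrelation makes adjustment easy to check, but does not help with identification in general.

| | All graphs | Autocorrelated graphs |
|---|---|---|
| Identification | $2^{\Theta(wL)}$ | $2^{\Theta(wL)}$ |
| Adjustment | $e^{(1+o(1))\sqrt{w\log w}}$ for $L=1$ | at most $2wL$ |

*Table 1: Worst-case look-back. The lower bounds in the first row hold for $w\ge20$ and $w\ge40$, respectively.*

## 6. Conclusions

We determined how much of the past is needed to decide identifiability in a causal time series graph. The answer is $2^{\Theta(wL)}$ time steps (Propositions 5 and 8). This improves the upper bound of JKS25 and shows that no polynomial bound exists. The decision problem itself is PSPACE-complete (Proposition 9).

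For applications, the results suggest checking for an adjustment set first. In an autocorrelated graph this needs only a window of linear length (Proposition 11), and a positive answer holds for every longer history. A positive answer of the ID algorithm on a window of moderate length carries no such guarantee.

Some questions remain. Our upper and lower bounds have different constants in the exponent. We have not determined the complexity of identification by adjustment without autocorrelation. Finally, if the mechanisms are also assumed to be constant in time, more effects may be identifiable, and Proposition 2 no longer gives a complete criterion.

## Appendix A. Terminology

**Graphs.** An *acyclic directed mixed graph* has directed and bi-directed edges and no directed cycle. If $U\to V$, then $V$ is a *child* of $U$. If $U\leftrightarrow V$, the two nodes are *siblings*. Every node counts as its own ancestor and descendant. A node set is *connected* if any two of its nodes are joined by a bi-directed path within the set. *Components* are maximal connected subsets.

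**Identifiability.** An effect is *identifiable* in a finite graph if $p(\mathbf y\mid do(\mathbf x))$ agrees in any two causal models for the graph that have the same positive observed distribution.

**Adjustment.** The *causal nodes* are the nodes other than $X$ on directed paths from $X$ to $Y$. The *forbidden nodes* are $X$ and the descendants of causal nodes. A set $\mathbf Z$ is a *valid adjustment set* if $p(y\mid do(x))=\int p(y\mid x,\mathbf z)p(\mathbf z)\,d\mathbf z$ in all models for the graph. This holds if and only if $\mathbf Z$ contains no forbidden node and blocks all non-causal paths from $X$ to $Y$ (Shpitser et al., 2010).

**Forbidden projection.** Replace each bi-directed edge by a hidden common parent. The *forbidden projection* is the latent projection over these hidden nodes and all forbidden nodes other than $X$ and $Y$. It has the same valid adjustment sets as the original graph. This follows from Proposition 8 of Witte et al. (2020), applied to the graph with hidden parents, because latent projection preserves separation.

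**Inducing paths.** A path is *inducing* if each of its inner nodes is a collider on it and an ancestor of an endpoint. Two nodes can be m-separated by some set of other nodes if and only if no inducing path joins them (Verma and Pearl, 1990).

## Appendix B. Proofs for Section 3

**Lemma 12.** *Let $\mathbf N$ be connected and meet $\mathbf Q_c$. If $\mathbf N\cap\mathbf S_c=\emptyset$, then $\mathbf N\cap\mathbf P_c=\emptyset$. Otherwise, every component of $\mathbf N\cap\mathbf P_c$ and of $\mathbf N\cap\mathbf Q_c$ meets $\mathbf S_c$. In both cases, $\pi_c^-(\mathbf N)$ matches $\pi_c^+(\mathbf N)$.*

*Proof.* Every edge lies within $\mathbf P_c$ or within $\mathbf Q_c$. A path from $\mathbf P_c$ to $\mathbf Q_c$ therefore visits $\mathbf S_c$ and stays in $\mathbf P_c$ until its first visit. The same holds with the two sets exchanged. This gives the first two claims.

A bi-directed path between two nodes of $\mathbf N\cap\mathbf S_c$ splits at its visits to $\mathbf S_c$ into pieces. Each piece lies within $\mathbf P_c$ or within $\mathbf Q_c$, which gives the last claim. ∎

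In a hedge, $\mathbf F$ contains a node of $\mathbf X$. Following children from this node by (H3), we reach $\mathbf F'$ at a time that is at least $0$. Hence both $\mathbf F$ and $\mathbf F'$ meet $\mathbf Q_c$ for every $c\ge0$, and Lemma 12 applies to both.

**Proof of Proposition 4.** Let $\sigma$ shift time forward by $c'-c$. For $\mathbf N\in\{\mathbf A,\mathbf F',\mathbf F\}$, put
$$\widetilde{\mathbf N}=(\mathbf N\cap\mathbf Q_c)\cup\sigma(\mathbf N\cap\mathbf P_{c'}).$$
Since the labels agree,
$$\widetilde{\mathbf N}\cap\mathbf Q_c=\mathbf N\cap\mathbf Q_c\qquad\text{and}\qquad\widetilde{\mathbf N}\cap\mathbf P_c=\sigma(\mathbf N\cap\mathbf P_{c'}).$$
We have $\emptyset\ne\widetilde{\mathbf F}'\subseteq\widetilde{\mathbf A}\cap\widetilde{\mathbf F}$. Condition (H1) is preserved because $\mathbf X\subseteq\mathbf Q_c$.

Consider (H2) and (H3). A node of $\mathbf Q_c$ has all its children in $\mathbf Q_c$, where nothing has changed. A node before time $-c$ is the shift of a node before time $-c'$. The latter is not in $\mathbf Y$ and has all its children in $\mathbf P_{c'}$. Its required children are therefore shifted along with it. So both conditions hold.

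For (H4), let $\mathbf N\in\{\mathbf F',\mathbf F\}$. If $\mathbf N$ misses $\mathbf S_c$, it also misses $\mathbf S_{c'}$, and Lemma 12 gives $\widetilde{\mathbf N}=\mathbf N$. Otherwise, Lemma 12 shows that every node of $\widetilde{\mathbf N}$ is joined to $\widetilde{\mathbf N}\cap\mathbf S_c$ within $\widetilde{\mathbf N}$. The two projections of $\widetilde{\mathbf N}$ at $c$ are $\pi^-_{c'}(\mathbf N)$ and $\pi^+_c(\mathbf N)$. They match, so $\widetilde{\mathbf N}$ is connected.

Finally, the earliest node of $\mathbf F$ is at time $-d<-c'$ and is moved to time $-d+c'-c$. ∎

**Proof of Proposition 5.** For a finite set $\mathbf B$, let $C(\mathbf B)$ be the set of maps $\mathbf B\to\{0,1\}$ that vanish at one fixed element. For $\mathbf B=\emptyset$, it consists of the empty map. For a partition $\pi$ of $\mathbf B$, let $u(\pi)\in\mathbb F_2^{C(\mathbf B)}$ indicate the maps that are constant on each block of $\pi$.

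If the finest common coarsening of $\pi$ and $\rho$ has $b\ge1$ blocks, exactly $2^{b-1}$ maps are constant on the blocks of both. Hence
$$\langle u(\pi),u(\rho)\rangle=1\text{ in }\mathbb F_2\quad\Longleftrightarrow\quad\pi\text{ matches }\rho .$$
This also holds for $\mathbf B=\emptyset$.

Take a hedge of smallest depth $d$. For $0\le c<d$, define
$$\ell_c=u(\pi_c^-(\mathbf F))\otimes u(\pi_c^-(\mathbf F')),\qquad r_c=u(\pi_c^+(\mathbf F))\otimes u(\pi_c^+(\mathbf F')).$$
Fix a label, and let $c_1<\dots<c_m$ be the values of $c$ at which it occurs. Lemma 12 gives $\langle\ell_{c_i},r_{c_i}\rangle=1$. For $i<j$ we have $\langle\ell_{c_j},r_{c_i}\rangle=0$, since otherwise Proposition 4 would give a shallower hedge.

The matrix of these inner products is triangular with unit diagonal, so it has rank $m$. Thus $m$ is at most the dimension of the vectors, and
$$m\le2^{|\mathbf F\cap\mathbf S_{c_1}|+|\mathbf F'\cap\mathbf S_{c_1}|}.$$

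It remains to sum this bound over all labels. Each of the $n$ nodes of a slab has five possible states. It lies in neither $\mathbf A$ nor $\mathbf F$, in $\mathbf A$ only, in $\mathbf F$ only, in $(\mathbf A\cap\mathbf F)\setminus\mathbf F'$, or in $\mathbf F'$. These states contribute the factors $1,1,2,2,4$. Therefore $d\le(1+1+2+2+4)^n=10^n$. ∎

## Appendix C. Proofs for Section 4

**Proof of Proposition 7.** Call a gate node $g_t$ *true* if $g(-t)=1$.

Suppose first that $o(s)=1$. Let $\mathbf A=\mathbf F'=\{Y_0\}$. Let $\mathbf F$ consist of $X_0$, $Y_0$, $K_{-s}$, and all rail nodes and true gate nodes at times $-s,\dots,0$. Conditions (H1) and (H2) are clear.

For (H3), the node $X_0$ has the child $Y_0$. Each rail node has the next rail node or $X_0$ as a child, and $K_{-s}$ has the child $o_{-s}$. Each true gate node has a child that is a true gate node or $X_0$.

For (H4), the rails are attached to $Y_0$ and $X_0$ and are joined by $K_{-s}$. True OR nodes are siblings of rail nodes, and each true AND node is a sibling of a true OR node. Hence there is a hedge of depth $s$.

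Conversely, let $(\mathbf A,\mathbf F',\mathbf F)$ be any hedge. We proceed in three steps.

*(1) $\mathbf F'=\{Y_0\}$.* By (H1), $X_0\in\mathbf F\setminus\mathbf F'$, so its child $Y_0$ lies in $\mathbf F$. As $Y_0$ has no child in $\mathbf F$, it lies in $\mathbf F'$. The only sibling of $Y_0$ is $R_0$. Every directed path from $R_0$ to $Y_0$ passes through $X_0$, so $R_0\notin\mathbf A$ by (H1) and (H2). Now (H4) gives the claim.

It follows from (H3) that $\mathbf F$ contains no $Y_t$ with $t\ne0$, and hence no $X_t$ with $t\neq0$. Also, $\mathbf F$ contains no node after time $0$.

*(2) Every gate node in $\mathbf F$ is true.* We use induction on the step $-t$ and, within a step, on an order compatible with the inputs of delay zero.

An OR node in $\mathbf F$ has a child in $\mathbf F$. This child is one of its inputs, and it is either $X_0$ or true by induction. So the OR node is true.

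An AND node has exactly one child and exactly one sibling, because no AND gate is the second input of another. If the node is in $\mathbf F$, then both of these are in $\mathbf F$, by (H3) and (H4). So both inputs have value $1$ and the node is true.

*(3) The circuit accepts.* If the series $K$ is deleted, no bi-directed edge joins the series $X$ and $S$ to the other series. Since $\mathbf F$ is connected and contains $X_0$ and $Y_0$, it contains some $K_{-s}$. By (H3), it also contains $o_{-s}$. By (2), $o(s)=1$, and the depth of the hedge is at least $s$.

This proves the first statement. For the autocorrelated graph, replace each series $V$ by two copies $V^0$ and $V^1$. Let each edge of lag $h$ join copy $b$ of its earlier endpoint to copy $b+h \bmod 2$ of its later endpoint. Then add $V^b_{t-1}\to V^b_t$ for all $V$ and $b$.

Call $V^b_t$ *even* if $b\equiv t\pmod2$. The even nodes induce a copy of the original graph, and we take the treatment and outcome in this copy. The hedge constructed above is still a hedge.

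No bi-directed edge leaves the even nodes, so the set $\mathbf F$ of any hedge consists of even nodes. The added edges lead from even nodes to other nodes, so they cannot serve in (H3). They also create no directed path from $R_0$ to $Y_0$, because they increase time. Steps (1) to (3) therefore apply unchanged. ∎

**Proof of Proposition 8.** Put $m=\lfloor(w-11)/9\rfloor$. We build a counter with $L$ digits in base $2^m$ that processes one digit per step. Negation is avoided by carrying each bit together with its complement, a standard device (Goldschlager, 1977). Define
$$\mu(s)=x(s)\vee\mu(s-L),\qquad\bar\mu(s)=\bigvee_{h=1}^{L-1}\mu(s-h),\qquad\iota(s)=\bigvee_{h=0}^{L-1}x(s-h),$$
$$c_0(s)=\mu(s)\vee c_m(s-1),\qquad\bar c_0(s)=\bar c_m(s-1)\wedge\bar\mu(s),\qquad o(s)=c_m(s-1)\wedge\mu(s).$$
For $j=1,\dots,m$, add the following gates. Signals without an argument are taken at step $s$.
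$$b_j=a_j(s-L),\qquad\bar b_j=\bar a_j(s-L)\vee\iota,\qquad c_j=c_{j-1}\wedge b_j,\qquad\bar c_j=\bar c_{j-1}\vee\bar b_j,$$
$$a_j=(c_{j-1}\wedge\bar b_j)\vee(\bar c_{j-1}\wedge b_j),\qquad\bar a_j=c_j\vee(\bar c_{j-1}\wedge\bar b_j).$$
We regard $b_j$ as an OR gate with one input. Then every second input of an AND gate is an OR gate. There are $9m+6$ gates, so the width is $9m+11\le w$. We pad with isolated series.

For $s\ge0$, $\mu(s)$ indicates that $L$ divides $s$, and $\iota(s)$ indicates that $s<L$. By induction on $s$, each barred gate is the complement of its unbarred partner for $s\ge0$.

At each step, the circuit adds the carry $c_0$ to the digit with bits $b_1,\dots,b_m$. It produces the digit with bits $a_1,\dots,a_m$ and the new carry $c_m$. The digits read at steps $0,\dots,L-1$ are zero. Every later digit is the one produced $L$ steps earlier. The incoming carry is $1$ at multiples of $L$, and is otherwise passed on from the previous step.

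Hence the steps $rL,\dots,rL+L-1$ read the number $r$ and write $r+1$, modulo $2^{mL}$. The last digit first produces a carry for $r=2^{mL}-1$. The acceptance time is therefore $L\cdot2^{mL}$, and Proposition 7 completes the proof. ∎

**Proof of Proposition 9.** *Upper bounds.* By Proposition 5, it suffices to search for a hedge within the times $-10^n,\dots,T$. A non-deterministic machine guesses the three sets one time step after another, from $T$ downwards. It stores

- the current time, and the memberships in the $L$ most recently guessed time steps;
- for each of $\mathbf F$ and $\mathbf F'$, the boundary projection over the future;
- for each of these two sets, the number of components that have left the stored slab, capped at two;
- whether $\mathbf F$ has met $\mathbf X$.

All edges from a new time step to the part already guessed end in the stored slab. The machine can therefore check $\mathbf F'\subseteq\mathbf A\cap\mathbf F$, $\mathbf A\cap\mathbf X=\emptyset$, (H2) and (H3) for the new nodes, and update its storage. At the end, it accepts if $\mathbf F$ has met $\mathbf X$ and each of $\mathbf F$ and $\mathbf F'$ has exactly one component.

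The space used is polynomial in $n$ and the input length. Savitch's (1970) theorem and closure under complementation give membership in PSPACE for unary lags and in EXPSPACE for binary lags.

*Hardness.* By Proposition 7 and closure under complementation, it suffices to simulate a space-bounded machine by a delay circuit. Fix a deterministic one-tape machine for a PSPACE-complete language. Write its configurations as words of length $m\ge2$, with $m$ polynomial in the input length, over a fixed alphabet. This alphabet contains the tape symbols, the symbol-state pairs and an end marker $\#$, which occupies cells $0$ and $m-1$. The next content of a cell is a fixed function $f(\alpha,\beta,\gamma)$ of the cell and its two neighbours, with $f(\alpha,\#,\gamma)=\#$.

For $L=1$, use a gate $q_{\tau,j}$ for each symbol $\tau$ and cell $j$, given by
$$q_{\tau,j}(s)=\bigvee_{f(\alpha,\beta,\gamma)=\tau}q_{\alpha,j-1}(s-1)\wedge q_{\beta,j}(s-1)\wedge q_{\gamma,j+1}(s-1).$$
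Cell indices are taken modulo $m$, and triple conjunctions are split into gates of the permitted form. Add $x(s)$ as a further input if cell $j$ initially holds $\tau$. By induction, $q_{\tau,j}(s)=1$ exactly when cell $j$ holds $\tau$ after $s$ moves. Let $o$ be the disjunction of the gates whose symbol contains the accepting state. The circuit accepts if and only if the machine does.

For fixed width, let $J_\tau$ be the set of $j\in\{0,\dots,m\}$ such that cell $j\bmod m$ initially holds $\tau$. Put
$$q_\tau(s)=\bigvee_{j\in J_\tau}x(s-j)\ \vee\bigvee_{f(\alpha,\beta,\gamma)=\tau}q_\alpha(s-m-1)\wedge q_\beta(s-m)\wedge q_\gamma(s-m+1).$$
For $s\le m$ only the first disjunction contributes, and for $s>m$ only the second does. By induction, for $r\ge0$ and $0\le j<m$, we have $q_\tau(rm+j)=1$ exactly when cell $j$ holds $\tau$ after $r$ moves. At the two ends the rule reads a neighbour from another configuration, but its result is $\#$ regardless. Define $o$ as before. The number of gates now depends only on the machine, and $L=m+1$. This proves (a).

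For (b), use the last construction with a machine for an EXPSPACE-complete language, so that $m$ is exponential. Only the set $J_\tau$ for the blank symbol is large, and it is an interval. Define $I_0(s)=x(s)$ and $I_k(s)=I_{k-1}(s)\vee I_{k-1}(s-2^{k-1})$. Then $I_k$ indicates the interval $[0,2^k)$. Any interval is the union of two shifts of such an interval, so $O(\log m)$ further gates suffice. With lags in binary, the template has polynomial size. ∎

## Appendix D. Proofs for Section 5

**Proof of Proposition 10.** The only causal path in $\mathcal G_d^{XY}$ is the edge $X\to Y$. Let $\mathcal H$ be the graph obtained by deleting this edge. By Appendix A, (i) holds if and only if no set m-separates $X$ and $Y$ in $\mathcal H$. This is the case if and only if $\mathcal H$ has an inducing path between them.

The ancestors of $\{X,Y\}$ in $\mathcal H$ are the ancestors of $Y$ in $\mathcal G_d^{XY}$. An inducing path cannot start with an edge $X\to V$, because $V$ would be a causal node other than $Y$. By acyclicity, it cannot end with an edge out of $Y$. As its inner nodes are colliders, all its edges are bi-directed. Conversely, the path in (ii) is inducing. So (i) and (ii) are equivalent.

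The forbidden ancestors of $Y$, other than $X$, are exactly the causal nodes. Moreover, $Y$ is the only retained node that can have a projected forbidden node as a parent. The projection therefore leaves the bi-directed edges among the other retained nodes unchanged. It contains $V\leftrightarrow Y$ exactly when $V$ is a sibling of a causal node in $\mathcal G_d$. Stopping the path in (iii) at its first causal node now shows that (ii) and (iii) are equivalent. ∎

**Proof of Proposition 11.** Let $\mathbf N$ be the set of ancestors of $Y$ in $\mathcal G$. Directed paths never go back in time, so the ancestors of $Y$ in $\mathcal G_d$ are $\mathbf N\cap\mathbf Q_d$. The causal nodes do not depend on $d$.

Let $z_c\in\{0,1\}^n$ indicate $\mathbf N\cap\mathbf S_c$. A node at time $-c-1$ lies in $\mathbf N$ if and only if it reaches $\mathbf N\cap\mathbf S_c$ by directed edges of lag zero followed by one further directed edge. Hence $z_{c+1}=Bz_c$ for all $c\ge0$, where $B$ is a fixed Boolean $n\times n$ matrix.

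We claim that if $z_{c+p}=z_c$ for all $c\ge s$, then the adjustment look-back is at most $s+(n-1)p$. Put $\pi_j=\pi_s^-(\mathbf N\cap\mathbf Q_{s+jp})$ for $j\ge0$. By periodicity, $\pi_j$ is also the projection of $\mathbf N\cap\mathbf Q_{s+(j+1)p}$ over the past at $s+p$. Thus $\pi_{j+1}$ is obtained from the fixed graph on $\mathbf N\cap\mathbf P_s\cap\mathbf Q_{s+p}$ by joining the nodes of $\mathbf S_{s+p}$ according to $\pi_j$.

In particular, $\pi_{j+1}$ is a function of $\pi_j$, and this function does not depend on $j$. The partitions can only become coarser, and they do so strictly at most $n-1$ times. Hence $\pi_j=\pi_{n-1}$ for all $j\ge n-1$.

Now take a path as in Proposition 10(iii), for any $d$. Each of its excursions before time $-s$ joins two nodes in the same block of some $\pi_j$. It can therefore be replaced by a bi-directed path within $\mathbf N\cap\mathbf Q_{s+(n-1)p}$. This proves the claim.

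*(a)* For every Boolean $n\times n$ matrix, $B^{k+p}=B^k$ for all $k\ge(n-1)^2+1$ (Schwarz, 1970). Here $p$ is the least common multiple of the periods of those strongly connected components of the digraph of $B$ that contain a cycle. These periods sum to at most $n$, so $p\le g(n)$. Apply the claim with $s=(n-1)^2+1$.

*(b)* Choose $p_1,\dots,p_k$ with sum at most $w-4$ and least common multiple $g(w-4)$. Take the frame of Section 4.1. For each $i$, add series $C^{i,j}$ indexed by $j$ modulo $p_i$, with edges
$$C^{i,j+1}_{t-1}\to C^{i,j}_t\qquad\text{and}\qquad C^{i,0}_t\to Y_t .$$
Add the rung
$$R_t\leftrightarrow C^{1,-1}_t\leftrightarrow\dots\leftrightarrow C^{k,-1}_t\leftrightarrow S_t,$$
and pad with isolated series.

The only causal node for $(X_0,Y_0)$ is $Y_0$. All rail nodes up to time $0$ are ancestors of $Y_0$. The node $C^{i,j}_{-s}$, for $s\ge0$, is an ancestor of $Y_0$ exactly when $s\equiv j\pmod{p_i}$.

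A bi-directed path from $X_0$ to $Y_0$ must traverse a whole rung. The rung at time $-s$ consists of ancestors exactly when every $p_i$ divides $s+1$. This first happens at $s=g(w-4)-1$, and Proposition 10 gives the result.

*(c)* In an autocorrelated graph, $V_{i,t}\in\mathbf N$ implies $V_{i,t-1}\in\mathbf N$. Hence $z_{c+1}\ge z_c$ in every coordinate. Together with $z_{c+1}=Bz_c$, this shows that $z_c$ is constant for $c\ge n$. The claim with $s=n$ and $p=1$ gives the bound. The decision then amounts to checking Proposition 10(iii) in $\mathcal G_{2n}$, which has $w(2n+T+1)$ nodes. ∎
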